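\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\CDD}{\mathrm{CD}}
\newcommand{\MCP}{\mathrm{MCP}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\m}{\mathrm m}
\newcommand{\q}{\mathfrak q}
\newcommand{\QQ}{\mathfrak Q}
\newcommand{\T}{\mathcal T}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\inrad}{InRad}
\DeclareMathOperator{\spt}{spt}

\title{Inscribed Radius Bounds for Mean Convex Subsets\\
of Metric Measure Spaces via Contraction to Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
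\maketitle

\begin{abstract}
Consider a subset of an essentially nonbranching metric measure space, with
Ricci curvature bounded below inside the subset and generalized mean curvature
bounded below on its boundary. We give a short proof of the sharp bound on its
inscribed radius due to Burtscher, Ketterer, McCann and Woolgar (2020). The
localization theorem for curvature bounds and the Sturm comparison argument are
replaced by the triangle inequality and the volume estimate for contracting a
set to the center of an inscribed ball. One argument covers both the
curvature-dimension condition and the measure contraction property.
\end{abstract}

\section{Introduction}

By a theorem of Kasue \cite{Kasue}, no point of a complete Riemannian
$n$-manifold with nonnegative Ricci curvature lies at distance greater than $1$
from a boundary whose mean curvature is at least $n-1$. This Riemannian
counterpart of Hawking's singularity theorem \cite{Hawking} was found again by
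Li \cite{Li}, and weighted versions are due to Li--Wei \cite{LiWei} and Sakurai
\cite{Sakurai}. Burtscher, Ketterer, McCann and Woolgar \cite{BKMW} carried it
over to subsets of metric measure spaces, using the generalized mean curvature
of \cite{KettererHK}. The purpose of this note is to give a more elementary
proof of their theorem.

The statement requires some notation. For $\kappa\in\R$, let $\sin_\kappa$ solve
$v''+\kappa v=0$ with $v(0)=0$ and $v'(0)=1$, and put
$\cos_\kappa:=\sin_\kappa'$. Set $\pi_\kappa:=\pi/\sqrt\kappa$ if $\kappa>0$ and
$\pi_\kappa:=\infty$ otherwise. A pair $(\kappa,\chi)$ satisfies the \emph{ball
condition} if $\cos_\kappa-\chi\sin_\kappa$ has a positive zero. The first such
zero is then smaller than $\pi_\kappa$. We always take
\[
\kappa:=\frac{K}{N-1},
\]
and denote that zero by $r_{K,\chi(N-1),N}$. We write $d_F$ for the distance to
a set $F$. For $\Omega\subset X$ we put $\Omega^c:=X\setminus\Omega$ and
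$\inrad\Omega:=\sup_\Omega d_{\Omega^c}$.

\begin{Theorem}[{inscribed radius bound, \cite[Theorems 1.1 and A.3]{BKMW}}]
\label{T:main}
Let $K,K',\chi\in\R$ and $N\in(1,\infty)$, and suppose $(\kappa,\chi)$ satisfies
the ball condition. Let $(X,d,\m)$ be an essentially nonbranching $\CDD(K',N)$
space with $\spt\m=X$. Let $\Omega\subsetneq X$ be a closed set which satisfies
$\CDD_r(K,N)$, with $\m(\Omega)>0$ and $\m(\partial\Omega)=0$. If
$S=\partial\Omega$ has finite inner curvature and $H_S^-\ge\chi(N-1)$ almost
everywhere $($Definition~{\rm\ref{D:mean})}, then
\[
\inrad\Omega\le r_{K,\chi(N-1),N}.
\]
The same is true with $\MCP$ and $\MCP_r$ in place of $\CDD$ and $\CDD_r$.
\end{Theorem}

The proof in \cite[Section~3]{BKMW} has two ingredients. The first is the
localization theorem of Cavalletti and Mondino \cite{CMiso,CMlap}, which
transfers a Ricci bound to the conditional measures of $\m$ on the geodesics
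normal to $S$, called needles. Since the bound $K$ is assumed only in $\Omega$,
one has to go back through the proof of that theorem
\cite[Remark~2.11]{BKMW}. The second ingredient is a Sturm comparison theorem
for distributional differential inequalities \cite[Section~4]{KettererHK}. The
simplest earlier proof that we know, in \cite[Appendix~A]{BKMW}, avoids the
second ingredient but needs the $\MCP$ version of the first.

We use neither. If $L<\inrad\Omega$, we push a thin layer near $S$ towards the
level set $\{d_{\Omega^c}=L\}$. When the target is replaced by a finite net,
this motion contracts each Voronoi cell to its center. The cells cannot collide,
and each contraction takes place in a ball inscribed in $\Omega$, where the
restricted curvature condition applies as it stands. Summing over the cells
limits the volume that the layer can lose. For $L>r_{K,\chi(N-1),N}$, the mean
curvature bound forces it to lose more. Apart from textbook facts, we quote only
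the decomposition into needles through which $H_S^-$ is defined
(Theorem~\ref{T:needles}). It contains no estimate on the conditional measures.

\begin{Remark}[hypotheses and related literature]\label{R:intro}\leavevmode
\begin{enumerate}\itemsep=0pt
\item ``Almost everywhere'' refers to the needles entering $\Omega$, and
$H_S^-=-\infty$ on a needle whose density vanishes at $S$. In \cite{BKMW} the
hypothesis is written with respect to a surface measure $\m_S$, but it is used
in the present sense: the proof there infers from it that almost no density
vanishes at $S$. Appendix~\ref{S:example} shows that the theorem has to be read
in this way.

\item Approximating a target by finitely many points is a known device.
Bianchini and Cavalletti \cite[Section~9]{BC} use it to estimate conditional
measures on transport rays. Our Lemma~\ref{L:contraction} follows the scheme of
Cavalletti and Huesmann \cite[Section~4]{CH}, and Kneser's inequality for
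parallel sets \cite{Kneser} is a Euclidean ancestor. The papers \cite{BC,CH}
rely on cyclical monotonicity and nonbranching geodesics. Here the cells are
ordinary Voronoi cells, and a rule for breaking ties keeps them apart.

\item The inequality \eqref{E:density} at which we arrive is a special case of
the known bounds on needle densities. The observation that it suffices to
differentiate such an inequality at the boundary is taken from
\cite[Appendix~A]{BKMW}; see \cite[Section~5]{CMlor} for the Lorentzian setting.

\item In $\RCD$ spaces, mean curvature bounds have also been expressed through a
Laplacian bound for $d_{\Omega^c}$ on the whole domain \cite{APPS,KettererRig},
and \cite{APPS} derives an inradius estimate from that assumption.
Theorem~\ref{T:main} starts from a condition at the boundary alone.

\item The stability statement \cite[Theorem~1.2]{BKMW} is deduced there from
Theorem~\ref{T:main} and the continuity of $r_{K,H,N}$. We do not revisit that
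deduction or the characterization of equality in $\RCD$ spaces.
\end{enumerate}
\end{Remark}

\section{Preliminaries}

This section only explains the terms in Theorem~\ref{T:main}, following
\cite[Section~2]{BKMW}.

\subsection{Curvature-dimension condition}

Throughout, $(X,d)$ is complete and separable, and $\m$ is a locally finite
Borel measure with full support. A \emph{dynamical optimal coupling} is a
probability measure $\Pi$ on constant speed geodesics $\gamma\colon[0,1]\to X$
such that the laws $\mu_t$ of $\gamma_t$ form an $L^2$-Wasserstein geodesic. The
space is \emph{essentially nonbranching} if each such $\Pi$ with
$\mu_0,\mu_1\ll\m$ is concentrated on a set of geodesics no two of which agree
on an initial interval. For $t\in(0,1)$ and $0<\theta<\pi_\kappa$ put
\[
\tau^{(t)}_{K,N}(\theta):=t^{\frac1N}
\left(\frac{\sin_\kappa(t\theta)}{\sin_\kappa\theta}\right)^{1-\frac1N}.
\]
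This is extended by the value $t$ at $\theta=0$, and by $\infty$ for
$\theta\ge\pi_\kappa$.

\begin{Definition}[curvature-dimension conditions \cite{BKMW,LV,Sturm}]
An essentially nonbranching space is $\CDD(K,N)$ if any two boundedly supported
probability measures $\mu_0,\mu_1\ll\m$ are joined by a dynamical optimal
coupling $\Pi$ with the following property. For each $t\in(0,1)$ one has
$\mu_t=\rho_t\m$ and
\begin{equation}\label{E:CD}
\rho_t(\gamma_t)^{-\frac1N}\ge
\tau^{(1-t)}_{K,N}(\theta)\,\rho_0(\gamma_0)^{-\frac1N}
+\tau^{(t)}_{K,N}(\theta)\,\rho_1(\gamma_1)^{-\frac1N}
\qquad\text{for $\Pi$-a.e.\ $\gamma$},
\end{equation}
where $\theta=d(\gamma_0,\gamma_1)$. A subset $\Omega$ satisfies the
\emph{restricted} condition $\CDD_r(K,N)$ if \eqref{E:CD} holds for every
dynamical optimal coupling between such measures with $\mu_t(\Omega)=1$ for all
$t\in[0,1]$.
\end{Definition}

The \emph{measure contraction properties} $\MCP$ and $\MCP_r$ are obtained by
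deleting the last term of \eqref{E:CD} and allowing $\mu_1$ to be singular; see
\cite{Ohta,Sturm} and \cite[Appendix~A]{BKMW}. We never use that term, so both
cases of Theorem~\ref{T:main} are treated at once. In either case $X$ is proper
and geodesic \cite{Ohta,Sturm}. In particular $\m$ is finite on bounded sets and
inner regular.

\subsection{Disintegration along needles}

Let $X$ and $\Omega$ be as in Theorem~\ref{T:main}. We call
\[
u:=d_{\Omega^c}
\]
the \emph{depth}. It is positive exactly on the interior $\Omega^\circ$. The
signed distance $v:=d_\Omega-u$ is $1$-Lipschitz and equals $-u$ on $\Omega$.
Write $x\sim y$ if $|v(x)-v(y)|=d(x,y)$. A point $x$ is \emph{branching} if
there are $y\sim x$ and $z\sim x$ with $y\not\sim z$, such that $v(y),v(z)$ are
both $\ge v(x)$ or both $\le v(x)$. Let $\T$ consist of the points that are not
branching and are related to some other point. Directly from this definition,
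\begin{equation}\label{E:unique}
x\in\T,\quad y\sim x,\quad z\sim x,\quad v(y)=v(z)
\qquad\Longrightarrow\qquad y=z.
\end{equation}
Every point outside the null set $S$ is related to a nearest point of $S$. The
decomposition of \cite{Cav} and \cite[Section~3]{CMlap} therefore takes the
following form.

\begin{Theorem}[decomposition into needles]\label{T:needles}
The set $\T$ is Borel, $\m(X\setminus\T)=0$, and $\sim$ is an equivalence
relation on $\T$. The function $v$ maps each class $X_\alpha$, $\alpha\in Q$,
isometrically onto an interval. The quotient map $\QQ\colon\T\to Q$ is
$\m$-measurable, and there are a measure $\q$ on $Q$ and measures $\m_\alpha$,
concentrated on $X_\alpha$ for $\q$-a.e.\ $\alpha$, such that
\begin{equation}\label{E:disint}
\m\big(C\cap\QQ^{-1}(Y)\big)=\int_Y\m_\alpha(C)\,\dd\q(\alpha)
\end{equation}
for all Borel sets $C\subset X$ and measurable sets $Y\subset Q$.
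\end{Theorem}

\subsection{Generalized mean curvature}

If a needle $X_\alpha$ meets both $S$ and $\Omega^\circ$, we parametrize
$X_\alpha\cap\Omega$ by depth. This gives a unit speed geodesic $\gamma_\alpha$
with $u(\gamma_\alpha(r))=r$, oriented oppositely to the one in \cite{BKMW}. For
Borel sets $I\subset(0,\infty)$ put $\nu_\alpha(I):=\m_\alpha(u^{-1}(I))$.

\begin{Definition}[inner mean curvature \cite{BKMW,KettererHK}]\label{D:mean}
The boundary $S$ has \emph{finite inner curvature} if $\q$-almost every needle
that meets $\Omega^\circ$ also meets $S$. If $\nu_\alpha$ has a continuous
density $h_\alpha$ on some interval $[0,\ell_\alpha)$, $\ell_\alpha>0$, the
\emph{inner mean curvature} at $\gamma_\alpha(0)$ is
\begin{equation}\label{E:H}
H_S^-(\gamma_\alpha(0)):=\limsup_{r\downarrow0}\frac1r
\log\frac{h_\alpha(0)}{h_\alpha(r)},
\end{equation}
with the value $-\infty$ when $h_\alpha(0)=0$. We say that $H_S^-\ge H$
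\emph{almost everywhere} if \eqref{E:H} is defined and at least $H$ for
$\q$-almost every needle that meets $\Omega^\circ$.
\end{Definition}

The localization theorem shows that \eqref{E:H} is defined for almost every such
needle, and that the upper limit is a limit in the $\CDD$ case. So this is the
notion used in \cite{BKMW}, for both $\CDD$ and $\MCP$ spaces. Our proof uses
only what the hypothesis itself says about $h_\alpha$ near $0$.

\section{Proof of the inradius bound (Theorem \ref{T:main})}

For $t\in(0,1)$, the function
\[
w_t(\theta):=\tau^{(1-t)}_{K,N}(\theta)^N
=(1-t)\left(\frac{\sin_\kappa((1-t)\theta)}{\sin_\kappa\theta}\right)^{N-1}
\]
is positive and continuous on $[0,\pi_\kappa)$. Given nonempty compact sets
$A,F\subset X$ and $\epsilon\ge0$, let $Z_t^\epsilon(A,F)$ be the set of
$z\in X$ for which some $x\in A$ satisfies
\begin{equation}\label{E:Z}
d(x,z)\le t\,d_F(x)+\epsilon
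\qquad\text{and}\qquad
d_F(z)\le(1-t)\,d_F(x)+\epsilon.
\end{equation}
Thus $Z_t(A,F):=Z^0_t(A,F)$ results from moving $A$ a fraction $t$ of the way to
$F$. The sets $Z_t^\epsilon(A,F)$ are compact and decrease to $Z_t(A,F)$ as
$\epsilon\downarrow0$, so their measures converge to that of $Z_t(A,F)$.

\begin{Lemma}[contraction inside inscribed balls]\label{L:contraction}
Let $0<L<\pi_\kappa$. If $u\ge L$ on $F$ and $d_F<L$ on $A$, then
\[
\m(Z_t(A,F))\ge c\,\m(A),\qquad\text{where}\quad c:=\min_{x\in A}w_t(d_F(x)).
\]
\end{Lemma}

\begin{proof}
Take $\epsilon>0$ with $\max_Ad_F+2\epsilon<L$. Let $c_\epsilon$ be the minimum
of $w_t(\theta)$ over all $\theta\ge0$ within $\epsilon$ of $d_F(A)$. Then
$c_\epsilon\to c$ as $\epsilon\downarrow0$.

\smallskip
{\bf 1.} \emph{One point.} Let $F=\{p\}$ and assume, as we may, that $\m(A)>0$.
We argue as in the usual proof of the Bishop--Gromov inequality \cite{Sturm}.
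Join the normalized restrictions of $\m$ to $A$ and to $B_\epsilon(p)$ by the
coupling $\Pi$ that the ambient curvature condition provides. The length of
$\Pi$-a.e.\ $\gamma$ is within $\epsilon$ of $d(\gamma_0,p)$, whence
\[
d(\gamma_s,p)\le(1-s)\,d(\gamma_0,p)+2\epsilon<L\le u(p)
\qquad\text{for all } s\in[0,1].
\]
So $\gamma$ stays in $\Omega$, and $\gamma_t\in Z_t^{2\epsilon}(A,F)$. The
restricted condition thus applies, and \eqref{E:CD} gives
$\rho_t\le1/(c_\epsilon\m(A))$ $\mu_t$-almost everywhere. Since $\mu_t$ has mass
one, $\m(Z_t^{2\epsilon}(A,F))\ge c_\epsilon\m(A)$. Let $\epsilon\downarrow0$.

\smallskip
{\bf 2.} \emph{Finitely many points.} Let $F=\{p_1,\dots,p_k\}$. Partition $X$
into Borel cells $V_i$ by assigning each point to the nearest $p_i$, with ties
going to the least index. Let $A_i\subset A\cap V_i$ be compact and let
$z\in Z_t(A_i,\{p_i\})$. Then $z\in Z_t(A,F)$, and
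$d(x,z)+d(z,p_i)\le d(x,p_i)$ for some $x\in A_i$. By the triangle inequality,
\[
d(z,p_j)-d(z,p_i)\ge d(x,p_j)-d(x,p_i)\qquad\text{for all } j.
\]
The right side is nonnegative, and positive for $j<i$, so $z\in V_i$. The sets
$Z_t(A_i,\{p_i\})$ are therefore disjoint, and step 1 gives
$\m(Z_t(A,F))\ge c\sum_i\m(A_i)$. The claim follows by inner regularity.

\smallskip
{\bf 3.} \emph{The general case.} A finite $\epsilon$-net $F'\subset F$
satisfies $d_F\le d_{F'}\le d_F+\epsilon$, so
$Z_t(A,F')\subset Z_t^\epsilon(A,F)$. Step 2 gives
$\m(Z_t^\epsilon(A,F))\ge c_\epsilon\m(A)$. Let $\epsilon\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Put $R:=r_{K,\chi(N-1),N}$. If the theorem fails, there is an $L$ with
$R<L<\min\{\inrad\Omega,\pi_\kappa\}$. Choose a ball $B\subset\{u>L\}$. Since
$\m(B)>0$, the set $E:=\{\alpha\colon\m_\alpha(B)>0\}$ has positive
$\q$-measure. After discarding a null set, we may assume that each needle of $E$
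meets $B$ and $S$ and satisfies the mean curvature bound. The segments
$\gamma_\alpha([0,L])$, $\alpha\in E$, lie within distance $\sup_Bu$ of $B$.
Hence
\[
F:=\overline{\{\gamma_\alpha(L)\colon\alpha\in E\}}\subset\{u=L\}
\]
is compact. As $u$ is $1$-Lipschitz we have $d_F\ge L-u$, with equality on these
segments.

Motion towards $F$ follows the needles. Indeed, let $x=\gamma_\alpha(r)$ with
$\alpha\in E$ and $0<r<L$, and put $r_t:=r+t(L-r)$. If $z$ satisfies \eqref{E:Z}
with $\epsilon=0$, then
\[
u(z)\ge L-d_F(z)\ge r_t\ge u(x)+d(x,z)\ge u(z).
\]
So $u(z)=r_t$ and $z\sim x$, and \eqref{E:unique} gives $z=\gamma_\alpha(r_t)$.

Now let $I:=[\delta,2\delta]$ with $0<\delta<L/2$, let $I_t:=tL+(1-t)I$, and let
$Y\subset E$ be measurable. For every compact
$A\subset u^{-1}(I)\cap\QQ^{-1}(Y)$ we have just shown that
$Z_t(A,F)\subset u^{-1}(I_t)\cap\QQ^{-1}(Y)$. Lemma~\ref{L:contraction}, inner
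regularity and \eqref{E:disint} yield
\begin{equation}\label{E:layers}
\int_Y\nu_\alpha(I_t)\,\dd\q(\alpha)\ge
\min_{r\in I}w_t(L-r)\int_Y\nu_\alpha(I)\,\dd\q(\alpha).
\end{equation}
Both integrals are finite and $Y$ is arbitrary, so the same inequality holds
between the integrands for $\q$-a.e.\ $\alpha\in E$. Fix one $\alpha\in E$ for
which it holds for all rational $t$ and $\delta$. For $tL<\ell_\alpha$, dividing
by $\delta$ and letting $\delta\downarrow0$ gives
$(1-t)h_\alpha(tL)\ge w_t(L)h_\alpha(0)$. By continuity,
\begin{equation}\label{E:density}
h_\alpha(r)\ge
\left(\frac{\sin_\kappa(L-r)}{\sin_\kappa L}\right)^{N-1}h_\alpha(0)
\qquad\text{for all small } r>0.
\end{equation}

The mean curvature bound implies $h_\alpha(0)>0$. Insert \eqref{E:density} into
\eqref{E:H}, and note that $\cos_\kappa/\sin_\kappa$ has derivative
$-1/\sin_\kappa^2<0$ on $(0,\pi_\kappa)$. We obtain the contradiction
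\[
\chi\le\frac{H_S^-(\gamma_\alpha(0))}{N-1}
\le\frac{\cos_\kappa L}{\sin_\kappa L}
<\frac{\cos_\kappa R}{\sin_\kappa R}=\chi.\qedhere
\]
\end{proof}

\appendix
\section{Needles with vanishing density cannot be ignored}\label{S:example}

This appendix justifies Remark~\ref{R:intro}(1) and plays no part in the proof.
The surface measure $\m_S$ of \cite{BKMW} is the image of
$h_\alpha(0)\,\dd\q(\alpha)$ under $\alpha\mapsto\gamma_\alpha(0)$. A bound that
holds $\m_S$-a.e.\ therefore holds in the sense of Definition~\ref{D:mean}
whenever $h_\alpha(0)>0$ for $\q$-almost every needle entering $\Omega$. This is
the case, for instance, under an exterior ball condition
\cite[Remark~2.10 and the proof of Lemma~2.21]{BKMW}. In general, however,
$\m_S$ does not see the needles with $h_\alpha(0)=0$, and the conclusion of
Theorem~\ref{T:main} can fail if they are exempted from the hypothesis.

\begin{Example}[a boundary with singular curvature]
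Let $X=\mathbb C$ with Lebesgue measure, and take $K=0$, $N=2$ and $\chi=1$, so
that $r_{0,1,2}=1$. For a large integer $k$, let $\sigma$ be a nonatomic
singular measure on $\R$ with period $4\pi/k$ and mass $2\pi/k$ per period. For
$s\in[0,4\pi]$ set
\[
\phi(s):=s-\sigma([0,s]),\qquad z(s):=\int_0^se^{i\phi(a)}\,\dd a.
\]
Since $\phi(s+4\pi/k)=\phi(s)+2\pi/k$, this is a closed $C^1$ curve. Since
$|\phi(s)-s/2|\le2\pi/k$, it tends in $C^1$ to a circle of radius $2$ as
$k\to\infty$. For large $k$ it thus bounds a compact $C^1$ domain $\Omega$ with
$\inrad\Omega>1$. All points related to $z(s)$ lie on the normal line at $z(s)$.
Hence no point of $S$ is branching, and $S$ has finite inner curvature.

The normal map $(s,r)\mapsto z(s)+ire^{i\phi(s)}$ is locally Lipschitz in the
variables $s+\sigma([0,s])$ and $r$. By the area formula, Lebesgue measure is
given along the needles by
\[
|1-r|\,\dd r\,\dd s+|r|\,\dd r\,\dd\sigma(s).
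\]
With $\dd\q=\dd s+\dd\sigma$, the density is $|1-r|$ for Lebesgue-a.e.\ $s$ and
$|r|$ for $\sigma$-a.e.\ $s$. Moreover $\phi$ is differentiable at
Lebesgue-a.e.\ $s$. At such a point a small disc touches $S$ from inside, so the
needle enters $\Omega^\circ$. Consequently $\m_S$ is arclength and $H_S^-=1$
holds $\m_S$-a.e., although $\inrad\Omega>r_{0,1,2}$.
\end{Example}

\end{document}
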